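\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\para}{\par\medskip\refstepcounter{Theorem}\noindent\textbf{\theTheorem.}\ }

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\pj}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
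\newcommand{\cB}{\mathcal{B}}
\newcommand{\kb}{\bar{k}}
\newcommand{\Xb}{\bar{X}}
\newcommand{\Yb}{\bar{Y}}

\title{Finiteness of Fourier-Mukai partners for surfaces over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a smooth projective surface over a field $k$ is derived
equivalent to only finitely many smooth projective varieties over $k$.
The field is arbitrary, except that K3 and Enriques surfaces are treated
only in characteristic different from 2.
\end{abstract}

\section*{Introduction}

\para\label{thm:main}
Let $k$ be a field, not necessarily perfect.  Varieties over $k$ will be
smooth, projective and geometrically integral.  A \emph{Fourier-Mukai
partner} of $X$ is a variety $Y$ over $k$ that admits a $k$-linear exact
equivalence $\D(Y)\cong\D(X)$ of bounded derived categories of coherent
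sheaves.  Our result is the following.

\medskip\noindent
\textbf{Theorem.}  \emph{Let $X$ be a surface over $k$.  If $k$ has
characteristic $2$, assume that $X$ is not a K3 surface or an Enriques
surface.  Then $X$ has only finitely many Fourier-Mukai partners, up to
isomorphism over $k$.}

\para
Kawamata~\cite{Kaw} conjectured that every complex variety has finitely
many Fourier-Mukai partners.  There are at most countably many, by
Anel-To\"en~\cite{AT}, but Lesieutre~\cite{Les} found a threefold with
infinitely many.  Two is therefore the largest dimension in which a general
finiteness statement can hold.

For complex surfaces the conjecture is a theorem of
Bridgeland-Maciocia~\cite{BM1} and Kawamata~\cite{Kaw}.  Over algebraically
closed fields of characteristic $p$, it was proved for K3 surfaces when
$p\geq3$ by Lieblich-Olsson~\cite{LO}.
Honigs-Lieblich-Tirabassi~\cite{HLT} proved it for Enriques surfaces when
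$p\geq 3$ and for bielliptic surfaces when $p\geq5$.  Over an arbitrary
field, Antieau-Krashen-Ward~\cite{AKW} determined the partners of genus one
curves, and Orlov~\cite{Orl2} showed that an abelian variety has finitely
many partners which are themselves abelian varieties.

\para\label{que:main}
\textbf{Question.}  \emph{Does Kawamata's conjecture hold for surfaces over
every field?}

\para
Theorem~\ref{thm:main} answers Question~\ref{que:main} for all fields of
characteristic different from 2.  In characteristic 2 it leaves two classes
of surfaces, which we are not able to treat.  It includes bielliptic and
quasi-bielliptic surfaces in characteristics 2 and 3, which are not covered
by~\cite{HLT} even when $k$ is algebraically closed.

Finiteness over $\kb$ does not formally imply finiteness over $k$, because
a variety can have infinitely many twists.  A double plane over $\Q$ has
quadratic twists, and by Dinh-Oguiso~\cite{DO} a surface can have
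infinitely many twists split by a single quadratic extension.  An abelian
surface over $\Q$ has infinitely many torsors, all with the same
$\ell$-adic cohomology.  Moreover, a non-trivial torsor can be derived
equivalent to the abelian surface itself~\cite{AAFH}.

\para
When $K_X$ is not numerically trivial we adapt the arguments
of~\cite{BM1} and~\cite{Kaw}: the partners are found among the powers
$X^{(d)}$ of one genus one fibration.  The main case is $K_X\equiv0$, and
it requires two different arguments.

If $b_1(X)>0$, a partner determines an isotropic subvariety of an abelian
variety attached to $X$.  This point of view is due to
Polishchuk~\cite{Pol} and Orlov~\cite{Orl2}.  We construct enough
autoequivalences \emph{over $k$} to move these subvarieties into a finite
list, and we show that each member of the list accounts for finitely many
partners.

If $b_1(X)=0$, we show that all the twists of $X$ which are derived
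equivalent to $X$ split over one finite extension of $k$.  We then count
them by means of the cone conjecture, as in the work of
Bright-Logan-van Luijk~\cite{BLL} and Cattaneo-Fu~\cite{CF}.

\para
Section~\ref{sec:one} recalls the facts about kernels that we need.
Section~\ref{sec:two} treats equivalences that respect a genus one
fibration, and surfaces with $K_X\not\equiv0$.  Abelian torsors and
bielliptic surfaces are the subject of Section~\ref{sec:three}.  In
Section~\ref{sec:four} we deal with K3 and Enriques surfaces and finish the
proof.

\section{Preliminaries}\label{sec:one}

This section fixes notation and recalls standard properties of
equivalences, for which~\cite{Huy} is a general reference.

\para
We write $k^s\subset\kb$ for a separable and an algebraic closure of $k$,
$\Gal_k$ for the absolute Galois group, and $\Xb$ for $X\times_k\kb$.
Numerical equivalence is denoted by $\equiv$, and $\ext^i$ is the dimension
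of $\Ext^i$.

Let $X$ be a surface and let $\Phi:\D(Y)\to\D(X)$ be an equivalence.  Then
$Y$ is a surface.  The functor $\Phi$ has a unique kernel
$\cE\in\D(X\times Y)$, which defines an equivalence after any extension of
$k$~\cite{Orl1,Orl2}.  The kernel of $\Phi^{-1}$ has the same support as
$\cE$, and this support surjects onto $X$ and onto $Y$.

For $y\in Y(\kb)$ put $P_y=\Phi(\cO_y)\in\D(\Xb)$.  These objects are
pairwise non-isomorphic, $\End(P_y)=\kb$, and the Kodaira-Spencer map
$T_y\Yb\to\Ext^1(P_y,P_y)$ is an isomorphism.  The support of $P_y$ is
connected, and it is the fiber of $\Supp\cE$ over $y$.

\para
Let $p$ and $q$ be the projections from $X\times Y$ to $X$ and $Y$.  Since
$\Phi$ commutes with Serre functors,
$\cE\otimes p^*\omega_X\cong\cE\otimes q^*\omega_Y$.  Suppose that an
integral curve $Z$ lies in the support of a cohomology sheaf of $\cE$.
Pulling that sheaf back to the normalization of $Z$, dividing by torsion
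and comparing degrees, we obtain
\begin{equation}\label{eq:K}
p^*K_X\cdot Z=q^*K_Y\cdot Z\qquad\text{for every curve }Z\subset\Supp\cE .
\end{equation}

\para\label{par:coh}
For a prime $\ell$ invertible in $k$, the Mukai vector of $\cE$ induces an
isomorphism of $\Gal_k$-modules
\[ \bigoplus_iH^{2i}(\Yb,\Q_\ell(i))\cong\bigoplus_iH^{2i}(\Xb,\Q_\ell(i)) \]
which identifies the spaces of algebraic classes.  It also identifies the
odd cohomology groups; see~\cite{Hon}.  So $X$ and $Y$ have the same Betti
numbers.

By Bombieri-Mumford~\cite{BoMu}, a surface with $K_X\equiv0$ belongs to one
of four classes, according as $(b_1,b_2)$ is $(4,6)$, $(2,2)$, $(0,22)$ or
$(0,10)$.  These are the torsors under abelian surfaces, the bielliptic
surfaces, the K3 surfaces and the Enriques surfaces.  We count
quasi-bielliptic surfaces as bielliptic.  By~\eqref{eq:K} and the equality
of Betti numbers, each class is closed under taking partners.

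\para\label{par:ineq}
For any object $P$ in the derived category of a surface we have
\[ \sum_i\ext^1(H^i(P),H^i(P))\leq\ext^1(P,P). \]
This inequality, used in~\cite{BM1}, holds in every characteristic.  In the
spectral sequence that computes $\Ext^*(P,P)$ from the cohomology sheaves,
only the columns $0,1,2$ are non-zero, so the middle column survives.

\begin{Lemma}\label{lem:crep}
Let $Y\dashrightarrow Y'$ be a birational map of surfaces over $k$.  If the
pull-backs of $K_Y$ and $K_{Y'}$ to a common resolution over $\kb$ are
numerically equivalent, then the map is an isomorphism.
\end{Lemma}

\begin{proof}
The two relative canonical divisors are effective and numerically
equivalent, and their supports are the two exceptional loci.  Write their
difference as $R-R'$, with $R$ and $R'$ effective and without common
components.  Then $R^2=R\cdot R'\geq0$.  As $R$ is exceptional, $R=0$, and
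hence $R'=0$.  The two morphisms therefore contract the same curves.
\end{proof}

\begin{Lemma}\label{lem:point}
If some $P_y$ has zero-dimensional support, then $Y\cong X$ over $k$.
\end{Lemma}

\begin{proof}
The locus $V\subset Y$ over which $\Supp\cE$ is finite is open and defined
over $k$.  For $y\in V(\kb)$ the object $P_y$ is a shifted skyscraper sheaf
of length one~\cite[Lemma 4.5]{Huy}.  So $\cE|_{X\times V}$ is a shifted
line bundle on the graph of a $k$-morphism $V\to X$.  This morphism is
injective on geometric points and on tangent vectors, so it is an open
immersion.  Now apply~\eqref{eq:K} and Lemma~\ref{lem:crep}.
\end{proof}

\section{A finiteness statement for genus one fibrations}\label{sec:two}

Here we show that only finitely many partners arise from equivalences that
respect a given genus one fibration.  This settles the case
$K_X\not\equiv0$, and it will be used again for bielliptic surfaces.

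\para\label{par:powers}
By a \emph{genus one fibration} we mean a $k$-morphism $f:X\to B$ to a
smooth projective curve, with $f_*\cO_X=\cO_B$, whose fibers have
arithmetic genus one.  Over a dense open set $B^0\subset B$ the fibers are
geometrically integral, though they may all be singular.  Let
$X^{(d)}\to B^0$ be the relative Picard scheme of degree $d$.  If $X$ has a
divisor of fiber degree $n>0$, then tensoring with it identifies $X^{(d)}$
with $X^{(d+n)}$.  Thus, as in~\cite{BM1,Cal}, there are only finitely many
of these powers of $X$.

\begin{Proposition}\label{prop:fib}
Let $f:X\to B$ be a genus one fibration with $K_X\equiv f^*D$ for a
$\Q$-divisor $D$ on $B$.  Up to isomorphism over $k$, only finitely many
surfaces $Y$ admit an equivalence $\D(Y)\to\D(X)$ for which every $P_y$ is
supported in a fiber of $f$.
\end{Proposition}

\begin{proof}
We show that $Y$ is birational over $B$ to some $X^{(d)}$, and that $d$
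determines $Y$.  By Lemma~\ref{lem:point} we may assume that every $P_y$
has one-dimensional support.

First we construct a morphism $g:Y\to B$.  For an affine open set
$U\subset B$, let $V\subset Y$ be the open set of those $y$ for which $P_y$
is supported over $U$.  These sets cover $Y$.  Since $\cE$ is the kernel of
an equivalence, $\End(\cE|_{X\times V})=\cO(V)$.  Multiplication by
functions on $U$ therefore gives a homomorphism $\cO(U)\to\cO(V)$, and
these homomorphisms glue to the required $g$.  By construction the
cohomology sheaves of $\cE$ are sheaves on the subscheme $X\times_BY$.  In
particular $g$ is surjective, and~\eqref{eq:K} gives $K_Y\equiv g^*D$.

Let $y\in Y(\kb)$ be general, and let $i:C\to\Xb$ be the fiber of $f$ over
$g(y)$.  It is integral, and its normal bundle and dualizing sheaf are
trivial.  For a non-zero sheaf $H$ on $C$, Riemann-Roch and Serre duality
on $\Xb$ give
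\begin{equation}\label{eq:two}
\ext^1(i_*H,i_*H)=2\dim\End(H)\geq2 .
\end{equation}
As $\ext^1(P_y,P_y)=2$, it follows from~(\ref{par:ineq}) that $P_y$ is a
shift of $i_*F_y$ for a simple sheaf $F_y$ on $C$.  This sheaf is torsion
free.  Otherwise it would have some $\cO_x$ both as a subsheaf and as a
quotient, and hence a non-scalar endomorphism.  Its rank $r$ and Euler
characteristic $d$ are the same for all general $y$.

Next we identify $F_y$, by the form of Atiyah's argument used by
Burban-Kreussler~\cite{BK}.  The spherical twists~\cite{ST} by $\cO_C$ and
by a smooth point of $C$ are autoequivalences of $\D(C)$ that preserve
perfect complexes.  They act on rank and Euler characteristic by elementary
matrices which generate $\SL_2(\Z)$.  Choose a word $\Psi$ in these twists
that takes $(r,d)$ to a vector of rank zero, and put $Q=\Psi(F_y)$.  The
triangle $Q[1]\to i^*i_*Q\to Q$ gives
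\[ \ext^1(i_*Q,i_*Q)\leq\ext^1_C(Q,Q)+\dim\End_C(Q)
   =\ext^1_C(F_y,F_y)+1\leq3, \]
because $\Ext^1_C(F_y,F_y)$ injects into $\Ext^1(P_y,P_y)$.
By~(\ref{par:ineq}) and~\eqref{eq:two}, $Q$ is a shifted sheaf.  Being
simple and of rank zero, it is a shift of $\cO_x$ for a point $x\in C$.

Distinct points $y$ in one fiber of $g$ give distinct points $x$, and $C$
has at most one singular point.  So for general $y$ the point $x$ is
smooth.  Then $F_y$ is perfect and torsion free, hence locally free.  Its
determinant determines its class in the Grothendieck group
$\Z\oplus\Pic(C)$ of perfect complexes.  It therefore determines
$\cO_C(x)$, hence $x$, hence $y$.

Over a dense open set $V\subset Y$, the kernel is thus a shifted vector
bundle on $X\times_BV$.  Its determinant is a $k$-morphism
\[ V\longrightarrow X^{(d)} \]
over $B$ which is injective on geometric points.  A tangent vector killed
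by this morphism is killed by $dg$.  So it comes from a class in
$\Ext^1_C(F_y,F_y)$, and this class has trace zero in $H^1(C,\cO_C)$.  The
trace map is Serre dual to the isomorphism $\kb\to\End(F_y)$, so the class
vanishes, and so does the tangent vector.  Hence $V\to X^{(d)}$ is an open
immersion.

Finally, let $Y$ and $Y'$ be two such partners, with the same value of $d$
modulo the integer $n$ of~(\ref{par:powers}).  They are birational over
$B$, and both canonical classes are numerically pulled back from $D$.  By
Lemma~\ref{lem:crep} they are isomorphic.
\end{proof}

\begin{Proposition}\label{prop:nontriv}
A surface $X$ with $K_X\not\equiv0$ has finitely many partners.
\end{Proposition}

\begin{proof}
We follow~\cite{Kaw}.  Let $Y$ be a partner that is not isomorphic to $X$,
and work at first over $\kb$.  By Lemma~\ref{lem:point}, applied to $\Phi$
and to $\Phi^{-1}$, all fibers of $\Supp\cE$ over $\Xb$ and over $\Yb$ have
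positive dimension.  By~\eqref{eq:K}, $K_X$ has degree zero on every curve
in $\Supp P_y$.  So $\Supp P_y\neq\Xb$, and it is a connected curve.

It follows that $\Supp\cE$ has a three-dimensional component $W$ that
dominates $\Xb$.  If $H$ is ample on $Y$, then~\eqref{eq:K} gives
\[ (p^*K_X)^2\cdot q^*H\cdot W=(q^*K_Y)^2\cdot q^*H\cdot W=0 . \]
The left side is a positive multiple of $K_X^2$, so $K_X^2=0$.  By the
Hodge index theorem, $K_X^\perp$ is negative semi-definite with radical
spanned by $K_X$.

The components of the curves $\Supp P_y$ cover $\Xb$, so there are
infinitely many of them.  They lie in finitely many numerical classes, so
only finitely many have negative self-intersection.  The others are
numerically proportional to $K_X$, and hence pairwise disjoint.  An
infinite collection of disjoint connected divisors on a normal projective
variety is contained in fibers of a morphism onto a curve~\cite{BPS}.  We
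obtain a fibration $f$ of $\Xb$, with connected fibers, whose fiber class
is proportional to $K_X$.  By adjunction it is a genus one fibration.

The curves contracted by $f$ are exactly those of $K_X$-degree zero.  Thus
$f$ depends only on $X$, and every $P_y$ is supported in one of its fibers.
A multiple of the sum of the conjugates of a general fiber is defined over
$k$, and its multiples define $f$.  So $f$ is defined over $k$, and
Proposition~\ref{prop:fib} applies.
\end{proof}

\section{A reduction to finitely many isotropic subvarieties}
\label{sec:three}

Throughout this section $X$ is a torsor under an abelian surface or a
bielliptic surface, in any characteristic.  We attach to each equivalence
$\D(Y)\to\D(X)$ an isotropic subvariety, and show that these fall into
finitely many orbits under the autoequivalences defined over $k$.

\para\label{par:G}
Put
\[ G_X=\Aut^0(X)_\red\times\Pic^0(X)_\red . \]
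Since $X$ is not geometrically ruled, $\Aut^0(X)$ is proper.  The reduced
subscheme of a connected proper group scheme over any field is an abelian
variety, so $G_X$ is an abelian variety over $k$.

If $X$ is a torsor under $A$, then $G_X=A\times\hat A$.  If $X$ is
bielliptic, the description in~\cite{BoMu} shows that both factors are
elliptic curves.  In that case the Albanese morphism is a genus one
fibration over a genus one curve, and $\Aut^0(X)_\red$ acts transitively on
the base.

Points of $G_X$ define autoequivalences of $\D(\Xb)$.
Rouquier~\cite[Th\'eor\`eme 4.18]{Rou} proved that conjugation by an
equivalence identifies the group schemes $\Pic^0\rtimes\Aut^0$ of the two
varieties.  Thus $\Phi:\D(Y)\to\D(X)$ induces an isomorphism $G_Y\to G_X$
over $\kb$.  It commutes with the Galois action, so it is defined over $k$.
Let
\[ L(\Phi)\subset G_X \]
be the image of $\Pic^0(Y)_\red$.

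\para\label{par:B}
Over $\kb$, the families of kernels $g\circ h$ and $h\circ g$, parametrized
by $(g,h)\in G_X\times G_X$, differ by a line bundle $\cB$ on
$G_X\times G_X$.  This commutator is preserved by equivalences.  For
$G_X=A\times\hat A$ it is the skew-symmetrization of the Poincar\'e bundle,
as in~\cite{Pol}.

We call an abelian subvariety $L\subset G_X$ \emph{isotropic} if $\cB$ is
trivial on $L\times L$.  Tensor products with line bundles commute
canonically, so $L(\Phi)$ is always isotropic.

\begin{Proposition}\label{prop:ab}
Let $X$ be a torsor under an abelian surface $A$.  The $k$-linear
autoequivalences of $\D(X)$ have finitely many orbits on the set of
isotropic subvarieties of $G_X$ defined over $k$.
\end{Proposition}

\begin{proof}
Write $G=G_X$, and let $\Gamma$ be the group of $k$-automorphisms of $G$
that preserve $\cB$.  We show first that $\Gamma$ has finitely many orbits,
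and then that a subgroup of finite index is induced by autoequivalences
over $k$.

The bundle $\cB$ defines an involution $*$ of the semisimple algebra
$R=\End_k(G)\otimes\Q$.  The group $\Gamma$ is an arithmetic subgroup of
the reductive $\Q$-group $U=\{u:u^*u=1\}$, and in particular it is finitely
generated.  The assignment $L\mapsto I=\Hom_k(G,L)\otimes\Q$ identifies
abelian subvarieties of $G$ with right ideals of $R$, and $L$ is isotropic
exactly when $I^*I=0$.  By Witt's theorem, the variety of such ideals is
geometrically a finite disjoint union of flag varieties of $U^0$.  An
arithmetic group has finitely many orbits on the rational points of a flag
variety~\cite[\S15]{Bor}.  This proves the first assertion.

By Orlov~\cite{Orl2} and Polishchuk~\cite[Chapter 15]{Pol}, every
automorphism of $\bar G$ that preserves $\cB$ is induced by an
autoequivalence of $\D(\Xb)$.  That autoequivalence is unique up to shifts
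and elements of $G(\kb)$, and its kernel is a shifted sheaf.

We claim that for $\gamma\in\Gamma$ the kernel can be chosen over $k^s$.
The kernels that induce $\gamma$ form a free $G$-orbit in the algebraic
space of simple sheaves on $X\times X$~\cite{AK}.  At each point of this
orbit the tangent space is isomorphic to $\Ext^1(\cO_\Delta,\cO_\Delta)$,
of dimension at most
\[ h^1(\cO_X)+h^0(T_X)=4=\dim G . \]
So the space is smooth along the orbit, and the orbit is open.  It
therefore has a $k^s$-point, which is represented by a sheaf because
$\Br(k^s)=0$.  This proves the claim.

We thus have a $\Gal_k$-equivariant extension
\[ 1\to G(k^s)\to\tilde\Gamma\to\Gamma\to1, \]
where $\tilde\Gamma$ is a group of kernels over $k^s$, taken up to shift.
The connecting map $c:\Gamma\to H^1(k,G)$ is a crossed homomorphism.  Its
values lie in the $\End_k(G)$-submodule generated by its values on a finite
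generating set of $\Gamma$.  This submodule is finite, because $H^1(k,G)$
is torsion and $\End_k(G)$ is a finitely generated abelian group.  Hence
$\Gamma_1=c^{-1}(0)$ is a subgroup of finite index in $\Gamma$.

Lift finitely many generators of $\Gamma_1$ to Galois invariant elements of
$\tilde\Gamma$, and let $\tilde\Gamma_1$ be the group that the lifts
generate.  A simple sheaf whose isomorphism class is Galois invariant has
an obstruction in $\Br(k)$ to descending to $k$.  This obstruction is
additive under convolution of kernels, so it is a homomorphism
$\tilde\Gamma_1\to\Br(k)$.  The source is finitely generated and the target
is torsion, so the image is finite.  A subgroup of finite index in
$\tilde\Gamma_1$ therefore consists of kernels that descend to $k$, and its
image in $\Gamma$ has finite index.
\end{proof}

\begin{Proposition}\label{prop:bi}
Let $X$ be a bielliptic surface.  The $k$-linear autoequivalences of
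$\D(X)$ have finitely many orbits on the set of isotropic elliptic curves
in $G_X$.
\end{Proposition}

\begin{proof}
Let $E=\Aut^0(X)_\red$.  We transplant autoequivalences of $E$ to $X$.

A divisor of positive degree on the Albanese torsor of $X$ gives a finite
map from that torsor to its Jacobian, which is isogenous to $E$.  Composing
with a suitable isogeny, we obtain a $k$-morphism $a:X\to E$ and an integer
$n>0$ such that
\[ a(e+x)=ne+a(x). \]
Put $T=a^{-1}(0)$.  Then $X=(E\times T)/E[n]$.  Equivalently, if $S$ is the
quotient stack $[X/E]$, then the $E$-torsor $X\to S$ is induced from the
$E[n]$-torsor $T\to S$.  All torsors here are for the flat topology, so $n$
may be divisible by the characteristic.

The Poincar\'e transform and tensoring with $\cO_E(0)$ generate a group of
$k$-linear autoequivalences of $\D(E)$.  This group acts on
$E\times\hat E=E\times E$ through $\SL_2(\Z)$, and its kernels are shifted
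sheaves.  Let $\Lambda$ be the finitely generated subgroup that acts
through the principal congruence subgroup of level $n$.

The kernel $\cF$ of an element of $\Lambda$ is invariant under the diagonal
action of the group scheme $E[n]$.  Since $\cF$ is simple, the obstruction
to linearizing it is a central extension of $E[n]$ by $\Gm$, and this
obstruction is additive under convolution.  The group of such extensions is
killed by $n^2$: multiplication by $n$ kills the commutator pairing, and it
also kills every commutative extension.  Hence the linearizable kernels
form a subgroup $\Lambda_1$ of finite index in $\Lambda$.

For a linearized kernel $\cF$, the object $\cF\boxtimes\cO_T$ descends to
\[ (E\times E\times T)/E[n]=X\times_SX\cong E\times X . \]
This space is proper over $X\times X$, so we obtain a $k$-linear integral
functor $\Psi_\cF$ on $\D(X)$.  The construction respects convolution, as
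one checks after pulling back along the flat cover $T\to S$.  The inverse
kernel can be linearized so that its convolutions with $\cF$ are
$\cO_\Delta$ with its standard linearization.  Thus $\Psi_\cF$ is an
autoequivalence.

To compute its action on $G_X$, consider the isogeny
\[ \iota:E\times\hat E\to G_X,\qquad(e,\lambda)\mapsto(e,a^*\lambda). \]
After pull-back to $E\times T$, the autoequivalence $\iota(e,\lambda)$
becomes the one given by $(e,n\lambda)$ on the factor $E$.  Let
$\delta=\mathrm{diag}(1,n)$, and suppose that $\cF$ acts by the matrix
$\gamma$.  Then $\delta^{-1}\gamma\delta$ is integral.  For a geometric
point $v$ of $E\times\hat E$, conjugation by $\Psi_\cF$ takes $\iota(v)$ to
$\iota(\delta^{-1}\gamma\delta v)$, up to a change of linearization by a
character of $E[n]$.  That character is a homomorphic function of $v$, from
a divisible group to a finite one, so it is trivial.  Thus the $\Psi_\cF$
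with $\cF\in\Lambda_1$ act, via $\iota$, through a subgroup of finite index
in $\SL_2(\Z)$.

The pull-back of $\cB$ by $\iota$ is the $n$-th power of the commutator
bundle of $E\times\hat E$.  Over $\kb$, an elliptic curve in $E\times E$ is
the image of a pair $(\alpha,\beta)$ of endomorphisms of $E$.  It is
isotropic exactly when $\hat\alpha\beta=\hat\beta\alpha$, that is, when
$\hat\alpha\beta\in\Z$.  So the isotropic curves are those of rational
slope, and they are parametrized by $\pj^1(\Q)$.  A subgroup of finite
index in $\SL_2(\Z)$ has finitely many orbits on $\pj^1(\Q)$.
\end{proof}

\begin{Proposition}\label{prop:irr}
A torsor under an abelian surface, or a bielliptic surface, has finitely
many partners.
\end{Proposition}

\begin{proof}
By Propositions~\ref{prop:ab} and~\ref{prop:bi}, we can choose for each
partner $Y$ an equivalence $\Phi:\D(Y)\to\D(X)$ over $k$ so that $L(\Phi)$
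belongs to a fixed finite set.  It is enough to show that each value of
$L(\Phi)$ occurs for finitely many $Y$.

Fix $(Y',\Phi')$, and let $(Y,\Phi)$ satisfy $L(\Phi)=L(\Phi')$.  The
equivalence $\Phi'^{-1}\Phi$ takes $\Pic^0(Y)_\red$ onto $\Pic^0(Y')_\red$.
So the image $P$ of any $\cO_y$ satisfies $P\otimes\lambda\cong P$ for all
$\lambda\in\Pic^0(Y')(\kb)$.

Let $Z$ be the normalization of a curve in $\Supp P$.  As in the proof
of~\eqref{eq:K}, there is a vector bundle on $Z$, of some rank $r>0$, which
is invariant under tensoring with every $\lambda$.  Taking determinants, we
see that every $\lambda^r$ is trivial on $Z$.  As $\Pic^0(Y')(\kb)$ is
divisible, every $\lambda$ is trivial on $Z$, and so the Albanese morphism
of $Y'$ contracts $Z$.  Therefore the connected set $\Supp P$ lies in one
Albanese fiber.

If $Y'$ is an abelian torsor this fiber is a point, and $Y\cong Y'$ by
Lemma~\ref{lem:point}.  If $Y'$ is bielliptic, we apply
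Proposition~\ref{prop:fib} to its Albanese fibration, with $D=0$.
\end{proof}

\section{A bound on the number of twists}\label{sec:four}

It remains to treat K3 and Enriques surfaces, for which finiteness is known
over $\kb$.  We show that only finitely many twists of such a surface can
be derived equivalent to it, and then we assemble the proof of the theorem.

\para\label{par:facts}
Let $X$ be a K3 or Enriques surface over a field of characteristic
different from 2.  We use the following known results.

\begin{enumerate}
\item[(a)] $\Xb$ has finitely many partners over $\kb$~\cite{BM1,LO,HLT}.

\item[(b)] $\Xb$ has no non-zero vector fields~\cite{RS}.  (For an Enriques
surface, pass to the \'etale K3 cover.)  The automorphism group of a K3
surface acts faithfully on its second $\ell$-adic cohomology
group~\cite{Keum}.

\item[(c)] $\Aut(\Xb)$ is finitely generated.  The nef cone contains a
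rational polyhedral cone $\Pi$ whose translates under $\Aut(\Xb)$ cover the
ample cone~\cite{Ste,Nam,LM,Wan}.

\item[(d)] Let $\cE$ be the kernel of an equivalence between Enriques
surfaces over $\kb$.  Its pull-back to the product of the K3 covers is
$\tilde\cE\oplus(1\times\tau)^*\tilde\cE$, where $\tau$ is the covering
involution and $\tilde\cE$ is the kernel of an equivalence between the
covers~\cite{BM2,HLT}.
\end{enumerate}

By (b), isomorphisms between such surfaces over $\kb$ are defined over
$k^s$.  So a surface $Y$ with $\Yb\cong\Xb$ is the twist of $X$ by a
continuous cocycle
\[ c:\Gal_k\to\Aut(\Xb). \]
We identify $\Yb$ with $\Xb$, so that $g\in\Gal_k$ acts on $\Yb$ as
$c(g)g$.  It also follows from (b) that the group $\Aut_0$ of automorphisms
acting trivially on $\Num(\Xb)$ is finite.

\begin{Proposition}\label{prop:split}
There is an open normal subgroup $H\subset\Gal_k$, depending only on $X$,
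with the following property.  If the twist of $X$ by a cocycle $c$ is a
partner of $X$, then $c$ is identically $1$ on $H$.
\end{Proposition}

\begin{proof}
Let $H_1$ be the open subgroup that acts trivially on $\Num(\Xb)$.  If the
twist $Y$ is a partner of $X$, then $H_1$ also acts trivially on
$\Num(\Yb)$, by~(\ref{par:coh}).  Hence $c(H_1)\subset\Aut_0$.

Suppose that $X$ is a K3 surface, and let $\rho$ be the Galois
representation on $H^2(\Xb,\Q_\ell(1))$.  By~(\ref{par:coh}),
\begin{equation}\label{eq:tr}
\tr\bigl(c(g)\rho(g)\bigr)=\tr\rho(g)\qquad\text{for all }g\in\Gal_k .
\end{equation}
An element $\alpha\neq1$ of $\Aut_0$ acts non-trivially and with finite
order, so $\tr\alpha\neq22$.  The continuous function
\[ g\longmapsto\tr(\alpha\rho(g))-\tr\rho(g) \]
is therefore non-zero at $g=1$.  Since $\Aut_0$ is finite, there is an open
normal subgroup $H\subset H_1$ of $\Gal_k$ on which none of these functions
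has a zero.  By~\eqref{eq:tr}, $c(g)=1$ for $g\in H$.

Suppose now that $X$ is an Enriques surface.  Fix a K3 cover $\tilde X$
over $k$, and let $\rho$ be the corresponding representation for
$\tilde X$.  For $g\in H_1$, choose a lift $\tilde c(g)$ of $c(g)$ to the
cover.  The kernel $\cE$ is defined over $k$, so the pair
$(g,\tilde c(g)g)$ preserves its pull-back to the product of the covers.
By the Krull-Schmidt theorem, this pair permutes the isomorphism classes of
the two summands in~(\ref{par:facts})(d).  After replacing $\tilde c(g)$ by
$\tau\tilde c(g)$ if necessary, it preserves $\tilde\cE$.

The cohomological transform of $\tilde\cE$ then gives~\eqref{eq:tr} with
$\tilde c(g)$ in place of $c(g)$.  The element $\tilde c(g)$ lies in the
finite group of all lifts of elements of $\Aut_0$.  The argument for K3
surfaces, applied to this group, yields a subgroup $H$ on which
$\tilde c(g)=1$, and hence $c(g)=1$.
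\end{proof}

\begin{Proposition}\label{prop:reg}
A K3 or Enriques surface over a field of characteristic different from $2$
has finitely many partners.
\end{Proposition}

\begin{proof}
Suppose that there are infinitely many.  By~(\ref{par:facts})(a),
infinitely many of them become isomorphic over $\kb$.  Replacing $X$ by one
of these, we may assume that infinitely many twists of $X$ are partners of
$X$.

Let $H$ be as in Proposition~\ref{prop:split}.  As $\Aut(\Xb)$ is finitely
generated, we may shrink $H$ so that it acts trivially on $\Aut(\Xb)$.  Put
$F=\Gal_k/H$.  Our twists are then given by infinitely many sections of
\[ \Aut(\Xb)\rtimes F\longrightarrow F, \]
no two of which are conjugate under $\Aut(\Xb)$.

The group $\Aut(\Xb)\rtimes F$ acts on the lattice $\Num(\Xb)$ with finite
kernel, and it preserves the ample cone.  Let $\Pi$ be as
in~(\ref{par:facts})(c).  By the Siegel
property~\cite[Theorem 3.8]{Loo}, there are only finitely many elements
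$\gamma$ of this group for which $\gamma\Pi\cap\Pi$ meets the ample cone.
Call this finite set $\Sigma$.

The image of a section is a finite group, so it fixes an ample class.
After conjugation by an element of $\Aut(\Xb)$ this class lies in $\Pi$,
and then the section takes values in $\Sigma$.  There are only finitely
many maps $F\to\Sigma$, which is a contradiction.
\end{proof}

\begin{Theorem}
Every surface satisfying the hypothesis of Theorem~\ref{thm:main} has
finitely many Fourier-Mukai partners over $k$.
\end{Theorem}

\begin{proof}
If $K_X\not\equiv0$, this is Proposition~\ref{prop:nontriv}.  Otherwise $X$
belongs to one of the four classes of~(\ref{par:coh}).  The first two are
covered by Proposition~\ref{prop:irr}, and the last two by
Proposition~\ref{prop:reg}.
\end{proof}

\para
The restriction on the characteristic enters only
through~(\ref{par:facts}).  For K3 surfaces in characteristic 2, statement
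(b) remains true, so our argument applies whenever (a) holds and (c) holds
for the partners.  Enriques surfaces in characteristic 2 seem to need a new
idea, since their canonical covers can be singular and they can carry
vector fields.  We expect Question~\ref{que:main} to have a positive answer
for them as well, but we have no proof.

\end{document}
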